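\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[Flux of TASEP with dilute disorder]{The flux of TASEP with dilute site disorder to first order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the flux of the totally asymmetric simple exclusion process with i.i.d.\ site disorder to first order in the density $\eps$ of defects, for any law of the defect rates that is bounded away from zero. The flat segment of the flux begins at density $\rho_0+c\eps+o(\eps)$, where $c\in(0,\infty)$ is given by a problem with a single defect. This removes the hypothesis under which Bahadoran and Bodineau identified the dilute limit, and gives the exact rate of convergence. We also prove that, for every non-constant disorder, the flux has a corner at each end of its flat segment.
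\end{abstract}
\maketitle

\section{Introduction}

The flux function of a driven lattice gas gives the current carried at a prescribed density, and it determines the hydrodynamic equation. For the totally asymmetric simple exclusion process (TASEP) with unit rates it is $f_0(\rho)=\rho(1-\rho)$. If the jump rates are i.i.d.\ random variables attached to the sites, a deterministic concave flux $f$ still exists, by a theorem of Sepp\"al\"ainen \cite{Sep}. The invariant measures are then unknown, and so is $f$.

Suppose that the rates lie in $[r,1]$ and that $r>0$ is the bottom of their support. Long slow stretches cap the flux at $r/4$, and the simulations of Tripathy and Barma \cite{TB} indicated that this value is attained on a whole interval $[\rho_c,1-\rho_c]$. Krug \cite{Kru} considered the dilute regime, where a fraction $\eps$ of the sites are defects and the others have rate $1$. From a heuristic comparison with a segregated environment, he predicted that $\rho_c$ tends to $\rho_0=\frac12(1-\sqrt{1-r})$ as $\eps\to0$.

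Bahadoran and Bodineau \cite{BB} proved this prediction, together with the convergence of the flux to $\min(f_0,r/4)$, under a hypothesis {\bf (H)} on the maximal current in finite boxes. They verified {\bf (H)} when the law $Q$ of a defect satisfies $Q([r,r+u))=O(u^p)$ for some $p>1$, and conjectured that it always holds. Their criterion leaves out the binary disorder $Q=\delta_r$, and their theorems give no rate. Sly \cite{Sly} proved by a short coupling argument that $\rho_c<1/2$ for every non-constant disorder. His upper bound on $\rho_c$ tends to $(1+r)/4>\rho_0$ in the dilute limit.

We treat an arbitrary $Q$ and go one order further. Theorems \ref{th:edge} and \ref{th:flux} expand $\rho_c$ and $f$ to first order in $\eps$. The coefficient is the average under $Q$ of the displacement lost per unit time by all the particles because of one defect. Expansions of this type are classical in elliptic homogenization; see for instance \cite{Mou}. Theorem \ref{th:corner} is not perturbative: it states that the slope of $f$ jumps at $\rho_c$ for every non-constant disorder.

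Two difficulties have to be overcome. First, at the current $r/4$, rare slow stretches are nearly critical on every scale. We control them by combining Sly's coupling with the cost of confining a path to a strip, and then by a renormalization in the spirit of \cite{BB}. Second, cutting paths into blocks creates fluctuation errors that are too large for a first order expansion. We avoid this by using an exact formula. Add an independent random walk to the height function and take the minimum. For the homogeneous dynamics the mean of this minimum grows exactly linearly, and disorder slows it down only when the minimizer sits on a defect. The linear growth comes from stationarity and time reversal, as in \cite{BCS}. The work consists in describing the environment around the minimizer, uniformly in the initial condition. This part is related to the study by Martin, Sly and Zhang \cite{MSZ} of the environment seen from a geodesic, but does not use their results.

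Section \ref{s:results} states the theorems. Section \ref{s:lpp} contains the last passage estimates, and Section \ref{s:ren} the renormalization, which proves Theorem \ref{th:corner}. In Section \ref{s:dual} we derive the formula for the flux and reduce the expansion to three propositions. These are proved in Sections \ref{s:upper}--\ref{s:single}, and Section \ref{s:end} concludes. An estimate on random walks is deferred to the appendix.

\section{Notation and results}\label{s:results}

\subsection{The model and its flux}
Fix $r\in(0,1)$. The environment $\alpha=(\alpha(x))_{x\in\Z}$ is i.i.d.\ with values in $[r,1]$. A particle at $x$ jumps to $x+1$ at rate $\alpha(x)$ if that site is empty. By \cite{Sep}, if the initial configuration has asymptotic density $\rho$, the number of jumps across a bond per unit time converges to a deterministic limit $f(\rho)$. The function $f$ is concave and $f(1-\rho)=f(\rho)$. When $r$ is the infimum of the support of $\alpha(0)$, we have $\max f=r/4$ by \cite[Proposition 2.1]{BB}, and we set
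\[
\rho_c:=\min\{\rho:\ f(\rho)=r/4\}.
\]
We write $\Pp,\E$ for averages over all the randomness, and $\Pp_\alpha,\E_\alpha$ when $\alpha$ is fixed.

\subsection{Expansion for rare defects}
Let $Q$ be any probability measure on $[r,1]$ whose support has infimum $r$. Each site is independently a defect with probability $\eps$. Defects receive independent rates with law $Q$, and the other sites have rate $1$. Let $f_\eps$ and $\rho_c(\eps)$ be the corresponding flux and critical density, and put
\[
\rho_0:=\tfrac12\big(1-\sqrt{1-r}\big),\qquad f^0:=\min(f_0,r/4).
\]

The first order coefficient comes from the system with a single defect. Give rate $a$ to the origin and rate $1$ to all other sites, and start from the product Bernoulli measure of density $\rho$. Let $J^a_x(t)$ be the number of jumps from $x$ to $x+1$ up to time $t$.

\begin{theorem}\label{th:drag}
For $a\in[r,1]$ and $\rho\in(0,\rho_0]$, the limit
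\begin{equation}\label{kappa}
\kappa(a,\rho):=\lim_{t\to\infty}\frac1t\sum_{x\in\Z}\big[\rho(1-\rho)t-\E J^a_x(t)\big]
\end{equation}
exists, and $\rho(1-\rho)(a^{-1}-1)\le\kappa(a,\rho)<\infty$.
\end{theorem}

Set $\kappa_Q(\rho):=\int\kappa(a,\rho)\,Q(da)$. Since $\kappa$ is nonincreasing in $a$, we have $0<\kappa_Q(\rho)<\infty$.

\begin{theorem}\label{th:edge}
For every $Q$, as $\eps\to0$,
\[
\rho_c(\eps)=\rho_0+\frac{\kappa_Q(\rho_0)}{\sqrt{1-r}}\,\eps+o(\eps).
\]
\end{theorem}

\begin{theorem}\label{th:flux}
There is a constant $C$, depending only on $r$, such that $0\le f^0-f_\eps\le C\eps$ on $[0,1]$. For every $\rho\in(0,\rho_0]$, as $\eps\to0$,
\[
f_\eps(\rho)=\rho(1-\rho)-\kappa_Q(\rho)\,\eps+o(\eps).
\]
\end{theorem}

Together with the symmetry of $f_\eps$, these two theorems give the first order term at every density.

\begin{remark}
We do not obtain a closed form for $\kappa$, nor a rate for the terms $o(\eps)$. For $Q=\delta_r$, the coefficient in Theorem \ref{th:edge} is at least $\frac14\sqrt{1-r}$. The heuristic bound of \cite{TB,Kru} would make it at most $\frac12\sqrt{1-r}$. We do not prove that bound.
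\end{remark}

\subsection{The flux at the edge of the flat segment}

\begin{theorem}\label{th:corner}
Let $\alpha(0)$ have any non-constant law on $[r,1]$ whose support has infimum $r$. Then $f'(\rho_c-)>0$. For dilute disorder, $f_\eps'(\rho_c(\eps)-)\to\sqrt{1-r}$ as $\eps\to0$.
\end{theorem}

In the last passage picture, this says that the limit shape has a linear piece on each side of its corner. A similar shape was found in \cite{BKMV} for a different model with columnar disorder.

\section{Last passage estimates}\label{s:lpp}

In this section and the next, we only assume that $\alpha(0)\in[r,1]$ and that
\begin{equation}\label{standing}
\Pp(\alpha(0)\ge r+\delta)\ge\delta
\end{equation}
for some $\delta>0$. Constants depend only on $r$ and $\delta$. They are therefore uniform over dilute disorders with $0\le\eps\le1/2$. We put $\lambda_c:=4/r$. Events indexed by a large parameter $n$ are called \emph{negligible} if their probability is at most $C\exp(-n^c)$ for some $C,c>0$.

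\subsection{Passage times and flux}
Let $Y_{i,j}$ be i.i.d.\ exponential variables of mean one. Consider paths $\gamma$ in $\Z^2$ with steps $(1,0)$ and $(-1,1)$. The weight $T^\alpha(\gamma)$ is the sum of $Y_{i,j}/\alpha(i)$ over the vertices of $\gamma$. The height $|\gamma|$ is the number of steps $(-1,1)$. A \emph{loop} is a path that ends in the column where it starts. Let $T^\alpha(x,y)$ be the maximal weight of a path from $(0,0)$ to $(x,y)$.

We recall the results of \cite{Sep} in the form given in \cite[Section 3]{BB}. The limit $\tau(x,y)=\lim N^{-1}T^\alpha(\lfloor Nx\rfloor,\lfloor Ny\rfloor)$ exists a.s.\ and in $L^1$, and is deterministic. For TASEP started with particles on $\{x\le0\}$, the height function has a limit $tk(x/t)$, which is the inverse of $\tau(x,\cdot)$. Finally,
\begin{equation}\label{legendre}
f(\rho)=\inf_v\,[k(v)+\rho v].
\end{equation}
For $\alpha\equiv1$, $k$ equals $k_0(v)=(1-v)^2/4$ on $[-1,1]$.

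Thus $f(\rho)\ge J$ if and only if $J\tau(x,y)\le y+\rho x$ for all $(x,y)$. Reflection gives $\tau(-1,y+1)=\tau(1,y)$, so for $\rho\le1/2$ it is enough to test $x=1$. Hence, for $0<J\le\max f$,
\begin{equation}\label{inverse}
\min\{\rho:f(\rho)\ge J\}=J\Lambda(1/J),\qquad \Lambda(\lambda):=\sup_{y\ge0}\,[\tau(1,y)-\lambda y].
\end{equation}

Let $F$ be the maximum of $T^\alpha(\gamma)+c_\gamma$ over a finite family of paths with at most $n$ vertices, where the $c_\gamma$ are constants. It is a $\sqrt n/r$-Lipschitz function of $Y$. The Poincar\'e inequality for the exponential law gives \cite[Section 3.1]{Led}
\begin{equation}\label{conc}
\Pp_\alpha(|F-\E_\alpha F|\ge u)\le Ce^{-cu/\sqrt n}.
\end{equation}
In particular, the maximum of $K$ such variables has mean at most the largest of their means plus $C\sqrt n\log(2K)$.

\subsection{Weight of long loops}
Call a site \emph{fast} if its rate is at least $r+\delta$.

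\begin{lemma}\label{l:loop}
Let $m$ be large and $w=\lfloor m^{1/600}\rfloor$. If every interval of $w$ sites in $[-m,m]$ contains a fast site, then
\[
\E_\alpha T^\alpha(0,m)\le\lambda_cm-2m^{99/100}.
\]
Consequently the event $T^\alpha(0,m)>\lambda_cm-m^{99/100}$ is negligible, and remains so if $\alpha(0)$ is set to $r$.
\end{lemma}

\begin{proof}
Put $\Delta=\lambda_cm-\E_\alpha T^\alpha(0,m)$. Let $V$ be the number of vertices of the maximizing path that lie in fast columns. We show that $\Delta$ is large whether $V$ is large or small.

\smallskip\noindent{\bf Step 1.} {\it Visits to fast sites.}
This is Sly's coupling \cite{Sly}. Add to $Y_{i,j}/\alpha(i)$ an independent variable which is exponential of rate $r$ with probability $1-r/\alpha(i)$, and $0$ otherwise. The sum is exponential of rate $r$. In a fast column the added variable has mean at least $\delta$. By superadditivity, the mean passage time in the constant environment $r$ is at most $\lambda_c(m+1)$. Evaluating the new weights on the old maximizing path gives
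\begin{equation}\label{sly}
\delta\,\E_\alpha V\le\Delta+\lambda_c.
\end{equation}

\noindent{\bf Step 2.} {\it Confinement.}
In the constant environment $r$, consider loops from a given vertex that stay in a given strip of $w$ columns. Their maximal weight per unit height converges to the inverse of the stationary current of the open TASEP on $w-1$ sites with all rates $r$ \cite[Section 3.3]{BB}. This current is $r(w+1)/(4w-2)$ \cite{DEHP}, so its inverse is at most $\lambda_c(1-1/w)$. By superadditivity, the mean maximal weight at height $h$ is at most $\lambda_c(1-1/w)h+1/r$.

A path with $2w^3$ vertices in the strip extends to a loop of height $w^3+w$ in the strip. Apply \eqref{conc} and a union bound over strips and starting vertices in $[-m,m]\times[0,m]$. Outside a negligible event, all these paths have weight at most $\lambda_c(w^3-w^2/2)$, and all the $Y_{i,j}$ in this box are at most $w$.

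Cut the maximizing path into pieces of $2w^3$ vertices. A piece that meets no fast column is confined to $w$ columns. At most $V+1$ pieces are incomplete or meet a fast column, and each of them weighs at most $2w^4/r$. Therefore
\[
\Delta\ge\frac{\lambda_cm}{2w}-Cw^4(\E_\alpha V+1).
\]
With \eqref{sly} this gives $\Delta\ge cm/w^5-C\ge2m^{99/100}$. The last assertion follows from \eqref{standing} and \eqref{conc}.
\end{proof}

\begin{remark}
This proves that {\bf (H)} always holds. Cut a path confined to the columns $[0,N]$ into pieces of $2N^2$ vertices. Each piece extends to a loop of height $N^2+N$, based at one of at most $N+1$ vertices. By Lemma \ref{l:loop} and \eqref{conc}, outside a negligible set of environments, the asymptotic weight per unit height in the strip is at most $\lambda_c-N^{-1/50}$. This implies the form of {\bf (H)} stated in \cite[Section 3.3]{BB}.
\end{remark}

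\section{Renormalization: proof of Theorem \ref{th:corner}}\label{s:ren}

By \eqref{inverse}, the corner amounts to the finiteness of the right derivative of $\Lambda$ at $\lambda_c$. We approximate $\Lambda$ by convex functions which are also controlled slightly to the left of $\lambda_c$.

\subsection{Comparison of two scales}
A \emph{crossing} of the block $[0,n)$ is a path from $(0,0)$ to column $n-1$ that stays in the block and has height at most $n^{6/5}$. Define
\[
U_n(\lambda):=\max_{\text{crossings }\gamma}\,[T^\alpha(\gamma)-\lambda|\gamma|]\ge0,\qquad \Lambda_n(\lambda):=\frac1n\E U_n(\lambda).
\]
The function $\Lambda_n$ is convex, nonincreasing and $n^{1/5}$-Lipschitz.

\begin{proposition}\label{p:scales}
For $n$ large,
\begin{align}
\Lambda_n\le\Lambda_{n^2}&\le\Lambda_n+Cn^{-1/3}\quad\text{on }[\lambda_c-n^{-1/25},\infty),\label{scale1}\\
\Lambda_n\le\Lambda&\le\Lambda_n+Cn^{-1/3}\quad\text{on }[\lambda_c,\infty).\label{scale2}
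\end{align}
\end{proposition}

\begin{proof}
Concatenate optimal crossings of consecutive blocks. Each block uses new columns, so the weights and heights of these crossings form an i.i.d.\ sequence. Using $n$ blocks gives $\Lambda_n\le\Lambda_{n^2}$, and the law of large numbers gives $\Lambda_n\le\Lambda$.

Let $N=n^2$. By Lemma \ref{l:loop}, outside a negligible event, every loop based in $[0,N]\times[0,N^{6/5}]$ with height $m\le2N^{6/5}$ has weight at most
\begin{equation}\label{allloops}
(\lambda_c-2n^{-1/25})m+n^{1/5}.
\end{equation}
Indeed, the lemma applies directly when $m\ge N^{1/20}$, and shorter loops can be extended to this height.

Let $\lambda\ge\lambda_c-n^{-1/25}$ and split $[0,N)$ into $n$ subblocks. Cut a crossing of $[0,N)$ at its first entrance into each subblock. Cut each piece again at its last visit to the first column of the subblock. Each piece becomes a loop followed by a path across the subblock that stays inside it. By \eqref{allloops}, the loop contributes at most $n^{1/5}$ to $T^\alpha-\lambda|\cdot|$. If the second path has height $m>n^{6/5}$, close it into a loop with $n-1$ more steps. Then \eqref{allloops} bounds its contribution by $\lambda_cn+n^{1/5}-n^{-1/25}m<0$.

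In every case, the second contribution is at most the maximum of the translates of $U_n$ in this subblock, over starting heights in $[0,N^{6/5}]$. Given $\alpha$, these translates have the same mean. By \eqref{conc}, their maximum has expectation at most $\E U_n+Cn^{3/5}\log n$. The exceptional event contributes $O(1)$, because $U_N$ has a polynomially bounded second moment. Summing over subblocks proves \eqref{scale1}.

Finally, let $\lambda\ge\lambda_c$ and $y\ge0$. A path from $(0,0)$ to $(N-1,\lfloor(N-1)y\rfloor)$ splits into two loops and a translated crossing of $[0,N)$. The same estimates give $\tau(1,y)-\lambda y\le\liminf_N\Lambda_N(\lambda)$. Iterating \eqref{scale1} proves \eqref{scale2}.
\end{proof}

\subsection{Control of the slope}
Let $s_n(\lambda)$ and $s(\lambda)$ be the opposites of the right derivatives of $\Lambda_n$ and $\Lambda$. Fix $n$ large, and put $n_j=n^{2^j}$ and $\lambda_j=\lambda_c-\sum_{i\ge j}n_i^{-1/6}$. Then $\lambda_j\ge\lambda_c-2n_j^{-1/6}$, so \eqref{scale1} holds at scale $n_j$ on $[\lambda_j,\infty)$. By convexity,
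\[
s_{n_{j+1}}(\lambda_{j+1})\le\frac{\Lambda_{n_{j+1}}(\lambda_j)-\Lambda_{n_{j+1}}(\lambda_{j+1})}{n_j^{-1/6}}\le s_{n_j}(\lambda_j)+Cn_j^{-1/6}.
\]
Summing gives a Lipschitz bound for $\Lambda_{n_j}$ on $[\lambda_c,\infty)$ that is uniform in $j$. It passes to the limit by \eqref{scale2}:
\begin{equation}\label{slope}
s(\lambda_c)\le s_n(\lambda_c-2n^{-1/6})+Cn^{-1/6}<\infty.
\end{equation}
Every non-constant law satisfies \eqref{standing}, and \eqref{inverse} yields
\begin{equation}\label{fprime}
f'(\rho_c-)=\big[\Lambda(\lambda_c)+\lambda_cs(\lambda_c)\big]^{-1}>0.
\end{equation}

For dilute disorder, add a superscript $\eps$. For fixed $n$, $\Lambda^\eps_n\to\Lambda^0_n$ as $\eps\to0$. By \eqref{scale2}, $\Lambda^\eps\to\Lambda^0$ on $[\lambda_c,\infty)$, and convexity gives $\liminf s^\eps(\lambda_c)\ge s^0(\lambda_c)$. Applying \eqref{scale2} to $\alpha\equiv1$, with $r$ replaced by any number below $1$, shows that $\Lambda^0_n\to\Lambda^0$ on $(4,\infty)$. For small $h>0$, bound the first term in \eqref{slope} by the slope of the chord of $\Lambda_n^\eps$ over $[\lambda_c-2h,\lambda_c-h]$. Let $\eps\to0$, then $n\to\infty$, then $h\to0$. Since $\Lambda^0$ is smooth on $(4,\infty)$, we get $\limsup s^\eps(\lambda_c)\le s^0(\lambda_c)$. Hence \eqref{fprime} converges to $f_0'(\rho_0)=\sqrt{1-r}$. \qed

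\section{Duality with a random walk}\label{s:dual}

From now on the disorder is dilute, with $0\le\eps\le1/2$, and $\rho\in(0,\rho_0]$. In this section and the next, constants depend only on $r$ unless stated otherwise.

\subsection{Heights and paths}
Place a rate one Poisson process of \emph{rings} on each column $\{x\}\times\R$. Give each ring an independent uniform mark in $[0,1]$, and call it active if the mark is at most $\alpha(x)$. A \emph{path} now means a finite succession of vertical segments $\{x\}\times(s,s']$ and instantaneous horizontal unit steps. Its cost is the number of active rings on it plus its number of steps to the left. Let $d^\alpha(x,s;y,s')$ be the minimal cost from $(x,s)$ to $(y,s')$. This cost is nondecreasing in $\alpha$ and in the interval $(s,s']$. It changes by at most $1$ when an endpoint moves by one site.

We omit the superscript when $\alpha\equiv1$. The superscript $x,a$ refers to the environment with rate $a$ at $x$ and rate $1$ elsewhere.

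A \emph{profile} is a function $g:\Z\to\Z$ such that $\eta(x)=g(x-1)-g(x)$ belongs to $\{0,1\}$, equals $1$ far to the left, and equals $0$ far to the right. Set
\[
H^\alpha_s(y):=\min_x\,[g(x)+d^\alpha(x,0;y,s)].
\]
An active ring at $y$ replaces $H(y)$ by $\min(H(y-1),H(y+1)+1)$, so $H^\alpha$ is the height process of TASEP. This is the envelope representation of \cite{Sep}. The step profile $g_0(y)=\max(-y,0)$ gives $H^\alpha_s(y)=d^\alpha(0,0;y,s)$, and
\begin{equation}\label{lppfpp}
\Pp_\alpha\big(d^\alpha(0,0;y,s)\le m\big)=\Pp_\alpha(T^\alpha(y,m)>s).
\end{equation}
A discrepancy between two evolutions can cross $R$ sites only along a \emph{chain}, that is, a sequence of rings on consecutive columns at increasing times. A chain crosses $R$ given sites in a given direction within time $\ell$ with probability at most $\ell^R/R!$.

We need one consequence of integrability \cite{Joh}, \cite[Theorem 2]{LR}. If $m/n$ stays in a compact subset of $(0,\infty)$ and $0<u\le1$, the homogeneous passage time across an $m\times n$ rectangle differs from $(\sqrt m+\sqrt n)^2$ by more than $un$ with probability at most $C\exp(-cnu^{3/2})$. By \eqref{lppfpp}, for each fixed $v<1$, outside a negligible event,
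\begin{equation}\label{hydro}
|d(0,0;z,n)-nk_0(z/n)|\le n^{2/3}\quad\text{for all }|z|\le vn.
\end{equation}

\subsection{A formula for the flux}
Fix a horizon $t$. Let $\zeta_t$ be an independent Bernoulli configuration of density $\rho$. Define the random walk $S_t$ by $S_t(0)=0$ and $S_t(y)-S_t(y-1)=\zeta_t(y)$. Evolve it backwards with the \emph{homogeneous} costs:
\[
S_s(x):=\min_y\,[d(x,s;y,t)+S_t(y)],\qquad s\le t.
\]
As $s$ decreases, the increments $\zeta_s$ of $S_s$ follow a stationary TASEP with jumps to the left, and $S_s(x)$ increases by one at each jump from $x+1$ to $x$. In particular $\zeta_s$ is Bernoulli, and independent of $\alpha$ and of the rings up to time $s$. For a profile $g$, put
\[
\Phi(g):=\E\min(g+S_t),\qquad q_x(g):=\Pp(x\text{ is the unique minimizer of }g+S_t).
\]

\begin{lemma}\label{l:formula}
For every environment and every initial profile $g$,
\begin{equation}\label{formula}
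\Phi(g)+f_0(\rho)t-\E_\alpha\Phi(H^\alpha_t)=\int_0^t\sum_x(1-\alpha(x))\,\E_\alpha q_x(H^\alpha_s)\,ds.
\end{equation}
For $g=g_0$, we have $t^{-1}\E\Phi(H^\alpha_t)\to f_\eps(\rho)$.
\end{lemma}

\begin{proof}
If $x$ is the unique minimizer of $g+S_t$, then $\eta(x)=1$, $\eta(x+1)=0$ and $\zeta_t(x+1)=1$. A jump at $x$ raises the minimum by one in this case and leaves it unchanged otherwise. So the generator applied to $\Phi$ is $\sum_x\alpha(x)q_x$. In the homogeneous case $\min(H_t+S_t)=\min(g+S_0)$, whence
\[
\E\Phi(H_t)=\Phi(g)+\E S_0(0)=\Phi(g)+f_0(\rho)t.
\]
Differentiating at $t=0$ gives $\sum_xq_x(g)=f_0(\rho)$ for all $g$, and \eqref{formula} follows from Dynkin's formula.

For $g=g_0$, the rescaled height converges to $k$, locally uniformly since it is Lipschitz. Also $H_t^\alpha\ge g_0$ and $0\le\min(H^\alpha_t+S_t)\le H^\alpha_t(0)$, where the last variable is dominated by a Poisson variable of mean $t$. The limit now follows from \eqref{legendre}.
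\end{proof}

\subsection{Estimates near the minimum}
Set
\[
Z_s:=H^\alpha_s+S_s,\qquad G_s:=Z_s-\min Z_s,\qquad \G_u(s):=\{x:G_s(x)\le u\},
\]
and let $X_s$ be the leftmost minimizer of $Z_s$. The next lemma, proved in Appendix \ref{app}, only uses the randomness of $S_s$.

\begin{lemma}\label{l:near}
The following hold uniformly in $g$, $\alpha$ and $s$, for $u\ge1$.
\begin{itemize}
\item[(i)] $\E_\alpha|\G_u(s)|\le Cu^3/\rho$.
\item[(ii)] For fixed $u,\rho$, $\E_\alpha[|\G_u(s)|;\,|\G_u(s)|>K]\to0$ as $K\to\infty$.
\item[(iii)] For fixed $u,\rho$, $\Pp_\alpha(\diam\G_u(s)>K)\to0$ as $K\to\infty$.
\end{itemize}
\end{lemma}

We deduce that the minimizer cannot seek out very rare local events. Let $R\ge1$ be an integer and $W_x=[x-R,x+R]$. The \emph{local data} at $(x,s)$ at scale $R$ consist of the marked rings in $W_x\times(s-R^2,s]$ and the restrictions of $\zeta_s$ and $\alpha$ to $W_x$. Let $N_x$ be the number of these rings. Let $\alpha_x$ be the environment $\alpha$ with all rates in $W_x$ set to $1$, and put
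\[
\widehat G(x):=H^{\alpha_x}_s(x)+S_s(x)-\min Z_s\ \ge\ G_s(x).
\]

\begin{lemma}\label{l:select}
Let $\Psi_x\ge0$ be a function of the local data at $(x,s)$, the same for all $x$ up to translation, and nonincreasing in $\alpha$. Then
\[
\sum_x\E[\Psi_x;\,\widehat G(x)\le N_x]\le C\rho^{-1}\E[\Psi_0(R^3+N_0)^3]\le C'\rho^{-1}R^9\|\Psi_0\|_2.
\]
\end{lemma}

\begin{proof}
Resample the marked rings and the variables $\zeta_s$ in the local data, keeping $\alpha$. Denote the new quantities by primes. Then $|\widehat G'(x)-\widehat G(x)|\le2(N_x+N'_x)+3R$. The event $N'_x\le6R^3$ is independent of the original system and has probability at least $1/2$. Hence
\[
\E[\Psi_x;\,\widehat G(x)\le N_x]\le2\,\E[\Psi_x;\,\widehat G'(x)\le3N_x+15R^3].
\]
Condition on everything except the rates in $W_x$. Raising these rates raises $\min Z'_s$ and does not change $\alpha_x$. So the indicator on the right is nondecreasing in them, while $\Psi_x$ is nonincreasing. By Harris' inequality and $\widehat G\ge G_s$, the right side is at most $2\E[\Psi_0\,p_x(3N_0+15R^3)]$, where $p_x(u)=\Pp(G_s(x)\le u)$. Sum over $x$ using Lemma \ref{l:near}(i).
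\end{proof}

In the homogeneous case $\widehat G=G_s$, and $G_s(x)\le G_{s'}(x)+N_x$ for $s-R^2\le s'\le s$. So, for such $s'\ge0$ and any set $B$ of local data at scale $R$,
\begin{equation}\label{select}
\Pp\big(\text{the local data at }(X_{s'},s)\text{ lie in }B\big)\le C\rho^{-1}R^9\,\Pp(B)^{1/2}.
\end{equation}

The last estimate says that staying near one column costs more than moving to the right. Put $z_n=\lfloor n\sqrt{1-r}\rfloor$. Let $E_n(x,s)$ be the event that at least one of the following holds:
\begin{align*}
d^\alpha(x,s-n+1;x,s-1)&\le\tfrac r4n+3n^{2/3},\\
d(x,s-n;x+z_n,s)+S_s(x+z_n)-S_s(x)&>\tfrac r4n+2n^{2/3}.
\end{align*}

\begin{lemma}\label{l:linger}
For $n$ large, $E_n(x,s)$ depends only on the local data at scale $2n$, and its indicator is nonincreasing in $\alpha$. It is negligible, also when $\alpha(x)$ is set to $r$ or $\zeta_s(x+1)$ is set to $1$, or both. It occurs whenever
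\begin{equation}\label{linger}
d^\alpha(y,s_1;x,s_2)+S_s(x)\le d(y,s_1;x+z_n,s)+S_s(x+z_n)
\end{equation}
for some $y$ with $2|y-x|\le n^{2/3}$, some $s_1\in[s-n,s-n+1]$ and some $s_2\in[s-1,s]$.
\end{lemma}

\begin{proof}
Only paths of cost at most $n$ matter for the two inequalities, and they stay in $[x-n,x+2n]$. The first inequality is negligible by Lemma \ref{l:loop} and \eqref{lppfpp}. The second is negligible by \eqref{hydro} and Hoeffding's inequality, since
\[
k_0(\sqrt{1-r})+\rho\sqrt{1-r}\le\rho_0^2+\rho_0(1-2\rho_0)=r/4.
\]
If \eqref{linger} holds and the second inequality fails, the monotonicity and Lipschitz properties of the costs give the first.
\end{proof}

\subsection{Main steps}
Let $D_\eps(\rho):=f_0(\rho)-f_\eps(\rho)$. For an initial profile $g$, define
\begin{equation}\label{Gamma}
\Gamma_t(a,g):=\sum_x\E[\Phi(H_t)-\Phi(H^{x,a}_t)]=(1-a)\int_0^t\sum_x\E q_x(H^{x,a}_s)\,ds.
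\end{equation}
The equality follows from \eqref{formula}. This quantity is nonincreasing in $a$ and nondecreasing in $t$.

When $g=g_0$, the minimum of $H_t^{x,a}+S_t$ is $\min_y[d^{x,a}(0,0;y,t)+S_t(y)]$. This is the number of jumps from $1$ to $0$ in the backward TASEP started from $\zeta_t$ with a defect on the bond $\{x,x+1\}$. After a reflection, $\Gamma_t(a,g_0)$ is therefore the sum in \eqref{kappa}.

\begin{proposition}\label{p:single}
For $a\in[r,1]$, $\Gamma_t(a,g)/t$ converges, uniformly in $g$, to a finite limit $\kappa(a,\rho)$ that does not depend on $g$.
\end{proposition}

\begin{proposition}\label{p:upper}
We have $D_\eps(\rho)\le C\eps$ and $\limsup_{\eps\to0}D_\eps(\rho)/\eps\le\kappa_Q(\rho)$.
\end{proposition}

\begin{proposition}\label{p:lower}
We have $\liminf_{\eps\to0}D_\eps(\rho)/\eps\ge\kappa_Q(\rho)$.
\end{proposition}

\section{Proof of Proposition \ref{p:upper}}\label{s:upper}

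We use Proposition \ref{p:single}, whose proof does not depend on this section. Let $A_x$ be the event that $\alpha(x)<1$ and that $x$ is the unique minimizer of $Z_s$. By Lemma \ref{l:formula}, $D_\eps(\rho)$ is the long time average of
\[
I(s):=\sum_x\E[1-\alpha(x);\,A_x].
\]

\subsection{Time spent near a defect}
Let $R_0$ be a large constant and $R_{j+1}=R_j^2$. On $A_x$, choose a path $\gamma$ that realizes $H^\alpha_s(x)$. Say that $\gamma$ \emph{lingers at level $j$} if it visits $[x-R_j,x+R_j]$ before time $s-R_j^2$. Let $\sigma$ be the highest such level, with $\sigma=-1$ if there is none.

If $\sigma<j$, setting the rates in $[x-R_j,x+R_j]$ to $1$ raises the cost of $\gamma$ by at most $N_x$. Thus $\widehat G(x)\le N_x$ at scale $R_j$. Recall also that $\zeta_s(x+1)=1$ on $A_x$. Let $B_x$ be a local event at scale $R_j$ whose indicator is nonincreasing in $\alpha$. Lemma \ref{l:select} with $\Psi_x=\one_{\{\alpha(x)<1\}}\zeta_s(x+1)\one_{B_x}$ gives
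\begin{equation}\label{key}
\sum_x\Pp(A_x,\ \sigma<j,\ B_x)\le C\eps R_j^9\,\Pp^*(B_0)^{1/2},
\end{equation}
where under $\Pp^*$ we set $\alpha(0)=r$ and $\zeta_s(1)=1$. The factor $\rho^{-1}$ has been cancelled by the probability that $\zeta_s(1)=1$.

If $\sigma=j\ge0$, then $\gamma$ passes through a point $(y,s_1)$ with $|y-x|\le R_j$ and $R_{j+1}<s-s_1\le R_{j+2}$. Put $n=\lceil s-s_1\rceil$. Since $Z_s(x)\le Z_s(x+z_n)$ and $d^\alpha\le d$, inequality \eqref{linger} holds with $s_2=s$. So $E_n(x,s)$ occurs for some $n\in(R_{j+1},R_{j+2}]$. Apply \eqref{key} at level $j+3$ to the union of these events, and sum over levels. We obtain
\begin{equation}\label{tail}
\sum_x\Pp(A_x,\ \sigma\ge j)\le\beta_j\eps,\qquad\beta_j:=C\sum_{i\ge j}R_{i+3}^{10}\exp(-R_{i+1}^c)\xrightarrow[j\to\infty]{}0.
\end{equation}
Taking $j=0$ in \eqref{tail}, and in \eqref{key} with the sure event, gives $I(s)\le C\eps$. This is the first assertion.

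\subsection{Reduction to one defect}
Fix $j$ and put $\ell=R_{j+2}$. Let $s_0\ge0$ and $s_0+R_{j+1}<s\le s_0+\ell$. Let $B_x$ be the event that another site within distance $\ell^2$ of $x$ has rate below $1$, or that a chain goes from $x\pm\ell^2$ to $x$ during $(s-\ell,s]$. By \eqref{tail}, and \eqref{key} at level $j+3$, the part of $I(s)$ coming from $\{\sigma\ge j\}\cup B_x$ is at most
\begin{equation}\label{err}
\eps\Big[\beta_j+C\ell^{18}\big(\ell^2\eps+e^{-\ell}\big)^{1/2}\Big].
\end{equation}

Define $\widetilde H$ as follows. Until time $s_0$, use the environment $\alpha$ with the rate at $x$ set to $1$. After $s_0$, use rate $\alpha(x)$ at $x$ and rate $1$ elsewhere. Then $\widetilde H_s\ge H^\alpha_s$ everywhere. On $A_x\cap\{\sigma<j\}\setminus B_x$ there is equality at $x$. Indeed, $\gamma$ avoids $x$ until time $s_0$, so the first change does not affect the height at $x$. The second change takes place beyond distance $\ell^2$, and no chain carries it to $x$. Hence $x$ is also the unique minimizer of $\widetilde H_s+S_s$.

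The law of $\alpha$ with the rate at $x$ set to $1$ is bounded by $(1-\eps)^{-1}$ times the law of $\alpha$. The remaining part of $I(s)$ is therefore at most
\[
\frac\eps{1-\eps}\int Q(da)\,(1-a)\sum_x\E q_x(H^{x,a}_{s-s_0}),
\]
where all the processes $H^{x,a}$ start from the same random profile $H^\alpha_{s_0}$ and use new rings. Integrate over $s\in[s_0,s_0+\ell]$, using \eqref{Gamma}, and the bound $I\le C\eps$ on the initial interval of length $R_{j+1}$. With \eqref{err}, this yields
\[
\limsup_{\eps\to0}\frac{D_\eps(\rho)}\eps\le\int\sup_g\frac{\Gamma_\ell(a,g)}\ell\,Q(da)+\beta_j+C\ell^{18}e^{-\ell/2}+\frac{C}{\sqrt\ell}.
\]
Let $j\to\infty$. Since $\Gamma_\ell(a,g)\le\Gamma_\ell(r,g)$, Proposition \ref{p:single} and dominated convergence finish the proof. \qed

\section{The homogeneous system along an optimal path}\label{s:hom}

In this section and the next, $Z_s$, $G_s$, $\G_u(s)$ and $X_s$ refer to $\alpha\equiv1$, and constants may depend on $\rho$. The total cost of a path from $(y,0)$ to $(y',t)$ is its cost plus $g(y)+S_t(y')$. The minimal total cost equals $\min Z_s$ for every $s$. The \emph{excess} of a path is its total cost minus this minimum.

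For $s<s'$, an optimal path through $(X_s,s)$ must meet an optimal path through $(X_{s'},s')$ between these times, and the two can be spliced. Thus any finite number of points $(X_s,s)$ lie on one optimal path. Moreover,
\begin{equation}\label{forward}
X_{s'}\text{ is the leftmost minimizer of }y\mapsto d(X_s,s;y,s')+S_{s'}(y).
\end{equation}

\subsection{Cuts}
Call an integer $n\in[1,t]$ a \emph{$u$-cut} if there are $x$ and $s\in(n-1,n)$ with the following two properties: there is no ring on $\{x\}\times(s,n]$, and every path of excess at most $u$ visits $x$ during $[s,n]$. Such a path can be rerouted through the \emph{cut point} $(x,n)$ without raising its cost in any environment. It suffices to wait at $x$ until time $n$ and then rejoin the original path horizontally.

\begin{lemma}\label{l:cut}
For every $u\ge1$,
\[
\lim_{h\to\infty}\limsup_{t\to\infty}\sup_g\frac1t\sum_{1\le n\le t-h}\Pp(\text{none of }n+1,\dots,n+h\text{ is a $u$-cut})=0.
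\]
\end{lemma}

\begin{proof}
We use a local modification and a counting argument, as in \cite{BK}. Fix $\delta>0$. By Lemma \ref{l:near}(iii) and \eqref{select}, we can choose $K$, then $K'>K$, then $\vartheta\in(0,1)$, so that with probability at least $1-3\delta$:
\begin{itemize}
\item $\diam\G_u(n)\le K$;
\item $\diam\G_{u'}(n)<K'$, where $u'=u+K$;
\item the box $[X_n-K',X_n+K']\times(n-\vartheta,n]$ contains no ring.
\end{itemize}
Let $F_x$ be the event that these properties hold, that $X_n=x$, and that none of $n+1,\dots,n+h$ is a $u$-cut. Divide $(n-\vartheta,n]$ into $M$ equal intervals, with $M>2u'+6K'$. In each interval, insert one ring on every column of the box except $x$. The set $F'_x$ of all configurations obtained in this way has probability $c\,\Pp(F_x)$, where $c=c(K',M,\vartheta)>0$.

The insertion lowers no cost. It preserves an optimal path containing $\{x\}\times[n-\vartheta,n]$, so the minimal total cost is unchanged. The new minimizers at time $n$ include $x$ and lie within $K$ of it. Hence a configuration belongs to at most $2K+1$ of the sets $F'_x$.

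We claim that $n$ is a $u'$-cut on $F'_x$. A path of new excess at most $u'$ had old excess at most $u'$. It cannot touch a column $x\pm K'$ during $[n-\vartheta,n]$, since that site would then belong to the old set $\G_{u'}(n)$. So it stays in the box. If it avoids $x$, then in each of the $M$ intervals it meets a ring or makes a step. It pays at least $M/2-K'$ in the box, and its excess is at least $M/2-3K'>u'$. This proves the claim.

Next, none of $n+1,\dots,n+h$ is a $u'$-cut on $F'_x$. Take any path of old excess at most $u$. At time $n$ it is within $K$ of $x$. Replace its past by the preserved optimal path to $(x,n)$, followed by a horizontal move. The new excess is at most $u+K$, and the path is unchanged after time $n$. So any later $u'$-cut would have been a $u$-cut before the insertion.

At most $t/h+1$ integers $n$ are $u'$-cuts followed by $h$ integers that are not. The average in the statement is thus at most $3\delta+c^{-1}(2K+1)(1/h+1/t)$.
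\end{proof}

\subsection{Configuration seen from the minimizer}
Let $(\theta_x\zeta)(y)=\zeta(x+y)$.

\begin{lemma}\label{l:erg}
There is a probability measure $\pi$ on $\{0,1\}^\Z$ such that, for every continuous function $\phi$,
\[
\lim_{t\to\infty}\ \sup_g\Big|\frac1t\int_0^t\E\phi(\theta_{X_s}\zeta_s)\,ds-\pi(\phi)\Big|=0.
\]
\end{lemma}

This is closely related to the ergodic theory of TASEP seen from a second class particle \cite{FFK,MSZ}. We need uniformity in $g$, and we give a direct proof based on the one-block method \cite{KL}.

\begin{proof}
We may assume that $\phi$ is local and $|\phi|\le1$.

\smallskip\noindent{\bf Step 1.} {\it The measure $\pi$.}
For a pair of configurations $(\eta,\zeta)$, let $Z$ have increments $\zeta-\eta$. Encode the value of $(\eta,\zeta)$ at a site by the letters
\[
\mathsf u=(0,1),\qquad\mathsf d=(1,0),\qquad\mathsf p=(1,1),\qquad\mathsf e=(0,0).
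\]
Suppose that $X$ is the leftmost minimizer of $Z$ on an interval containing $[X-R-1,X+R]$. The letter at $X$ is $\mathsf d$. Read a right word at $X+1,\dots,X+R$. Read a left word at $X-1,\dots,X-R$, exchanging $\eta$ and $\zeta$. Both words are \emph{admissible}: every prefix has at least as many $\mathsf u$'s as $\mathsf d$'s. The \emph{counts} of a word are the numbers of ones in its two coordinates.

Take a uniform admissible word of length $R$ with counts $(A,B)$. By the determinant formula for two non-intersecting walks, a given admissible prefix of length $k$ with counts $(i,j)$ has probability
\[
\frac{p_i(\xi)p_{j+1}(\xi')-p_i(\xi')p_{j+1}(\xi)}{\xi'-\xi},\qquad\xi=\frac A{R+1},\quad\xi'=\frac{B+1}{R+1}.
\]
Here $p_l$ is the polynomial of degree $k+1$ defined by $\binom{R-k}{m-l}=\binom{R+1}{m}p_l(\frac m{R+1})$. Its coefficients converge, as $R\to\infty$, to those of $\xi^l(1-\xi)^{k+1-l}$. If $A/R$ and $B/R$ tend to $\rho$, the probability therefore tends to
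\[
(j-i+1)\rho^{i+j}(1-\rho)^{2k-i-j}.
\]
These limits define a law on infinite admissible words. Place independent left and right words with this law around a letter $\mathsf d$ at the origin, and let $\pi$ be the law of $\zeta$.

Fix $\delta>0$. Call $(\eta,\zeta,X)$ \emph{balanced} if the four counts of its two words are within $\delta'R$ of $\rho R$. Put
\[
V(\eta,\zeta,X):=\big(\phi(\theta_X\zeta)-\pi(\phi)\big)\one_{\text{balanced}}.
\]
Choose $\delta'\in(0,\rho)$ small. Then, for all large $R$, the average of $V$ over admissible pairs of words with given counts has absolute value at most $\delta$.

\smallskip\noindent{\bf Step 2.} {\it Large deviations on a circle.}
Make $(-L,L]$ periodic. Run $\eta$ forwards from time $0$ and $\zeta$ backwards from time $t$, with the same rings and with independent Bernoulli data of density $\rho$. At each time $s$, the pair $(\eta_s,\zeta_s)$ has the product law $\nu$. It is a stationary Markov process. Indeed, $\eta_s$ is a function of $(\eta_0,\text{rings before }s)$, $\zeta_s$ is a function of the independent pair $(\zeta_t,\text{rings after }s)$, and the first pair affects the future only through $\eta_s$, while the second affects the past only through $\zeta_s$.

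Let $\mathsf R_x$ and $\mathsf L_x$ perform the jump to the right and to the left across $\{x,x+1\}$, when it is allowed. A ring at $(x,s)$ takes the pair from $(\eta_{s-},\mathsf L_x\zeta_s)$ to $(\mathsf R_x\eta_{s-},\zeta_s)$, and $(\eta_{s-},\zeta_s)$ has law $\nu$. So the Dirichlet form is
\[
\mathcal D(F)=\frac12\sum_x\int\big(F(\mathsf R_x\eta,\zeta)-F(\eta,\mathsf L_x\zeta)\big)^2d\nu.
\]
Its edges include the exchange of $\mathsf p$ or $\mathsf e$ with any adjacent letter, and the replacement $\mathsf{ud}\leftrightarrow\mathsf{pe}$. These are variants of the moves on Motzkin words used in \cite{Bra}. They preserve admissibility and counts. They bring every admissible word to the form $\mathsf u^i\mathsf p^j\mathsf e^l$, which is determined by its length and counts. The same holds for left words, by symmetry.

Let $X$ be the leftmost minimizer of $Z$ on $[-L/2,L/2]$, and set $V=0$ if $X$ is within $R+1$ of an endpoint. Group the other configurations into classes with the same $X$, the same four counts, and the same letters outside the two words. Each class is connected by the moves above and has at most $4^{2R}$ elements, all of equal weight. Let $\bar F$ be the class average of $F$, with $\bar F=F$ outside the classes. Then $\nu((F-\bar F)^2)\le C_R\mathcal D(F)$, with $C_R$ independent of $L$. By Step 1, if $\nu(F^2)=1$,
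\[
|\nu(VF^2)|\le\delta+4\sqrt{C_R\mathcal D(F)}.
\]
The Feynman--Kac bound, which does not require reversibility \cite[Appendix 1]{KL}, reads
\[
\log\E\exp\Big(b\int_0^tV\,ds\Big)\le t\sup_{\nu(F^2)=1}\big\{b\,\nu(VF^2)-\mathcal D(F)\big\}.
\]
For small $|b|$ the right side is at most $2|b|\delta t$. Hence, for some $c>0$ independent of $L$ and $t$,
\begin{equation}\label{ld}
\Pp\Big(\Big|\int_0^tV\,ds\Big|>3\delta t\Big)\le2e^{-ct}.
\end{equation}

\noindent{\bf Step 3.} {\it Return to the line.}
Let $\widehat\eta_s$ be the TASEP started from $g_0$. Put $\widehat Z_s=d(0,0;\cdot,s)+S_s$, let $\widehat X_s$ be its leftmost minimizer, and set $\widehat V_s=V(\widehat\eta_s,\zeta_s,\widehat X_s)$. Take $L=\lceil t^{6/5}\rceil$ and $M=\lceil t^{2/3}\rceil$.

Let $\mathcal K$ be the event that no chain crosses an interval of length $L/8$ in $[-L,L]$ during $(0,t]$, in either direction, and that $\zeta_s$ has a hole in $(-L/4,-L/8]$ for all $s\le t$. Its complement is negligible. On $\mathcal K$, the function $\widehat Z_s$ is monotone on each side of $[-L/8,L/8]$, and $|\widehat X_s|\le L/4$. Both $\mathcal K$ and, on $\mathcal K$, the process $\widehat V$ are determined by the local data at $(0,t)$ at scale $L$.

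Couple the circle to the line by using the same rings and the same $\zeta_t$. Condition $\eta_0$ to be a step on $(-M,M]$. This event has probability at least $e^{-CM}$, so the event in \eqref{ld} remains negligible. Extend $\eta_0$ by ones to the left and zeros to the right, and let $g'$ be its profile, with $g'(0)=0$. By Hoeffding's inequality, outside a negligible event,
\[
g'(z)+S_0(z)\ge S_0(0)+\rho M/2\quad\text{for all }|z|\ge M.
\]
Since $\min\widehat Z_s=S_0(0)$, the evolution of $g'$ then has the same leftmost minimizer as that of $g_0$, and agrees with it within distance $R+1$ of $\widehat X_s$. On $\mathcal K$ it also agrees with the process on the circle throughout $[-L/2,L/2]$. So the local event
\[
B=\mathcal K^c\cup\Big\{\Big|\int_0^t\widehat V_s\,ds\Big|>3\delta t\Big\}
\]
is negligible. By \eqref{select}, it remains negligible, uniformly in $g$, when the origin is moved to $X_0$. We make this move. Then $\widehat X_s$ becomes $X_s$, by \eqref{forward}.

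\smallskip\noindent{\bf Step 4.} {\it Balanced configurations are typical.}
Let $n=\lceil R/\delta'\rceil$ and $s\ge n$. By \eqref{select}, outside an event that is negligible in $R$, the two counts of $\zeta_s$ around $X_s$ are within $\delta'R/3$ of $\rho R$.

Put $y=X_{s-n}$. By \eqref{hydro} and \eqref{select}, outside another such event,
\[
d(y,s-n;y+z,s)+S_s(y+z)-S_s(y)=n\Big[f_0(\rho)+\tfrac14\big(\tfrac zn-1+2\rho\big)^2\Big]+O(n^{2/3})
\]
for all $|z|\le(1-\rho/2)n$. For the other values of $z$, the bound $d\ge\max(-z,0)$ and the monotonicity of $S_s(z)$ and $S_s(z)-z$ show that the left side exceeds $nf_0(\rho)$ by a positive multiple of $n$. By \eqref{forward}, $X_s-y=(1-2\rho)n+o(n)$.

Up to an additive constant, the left side bounds $\widehat Z_s(y+z)$ from above, with equality at $X_s$. Thus $\widehat Z_s(X_s\pm R)-\widehat Z_s(X_s)\le\delta'R/4+o(R)$. These differences are nonnegative, and up to $O(1)$ they are the differences between the counts of each word. So, for $R$ large, the configuration is balanced with probability at least $1-\delta$.

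Together with Step 3, this bounds the upper limit in the lemma by $5\delta$.
\end{proof}

\section{Proof of Propositions \ref{p:single} and \ref{p:lower}}\label{s:single}

\subsection{Gain in a time block}
For a block $[b,b+\ell]\subset[0,t]$, let
\[
\Delta^b_x:=d(X_b,b;X_{b+\ell},b+\ell)-d^{x,a}(X_b,b;X_{b+\ell},b+\ell)\ge0.
\]
This is the gain from a defect at $x$ when the endpoints are kept on the homogeneous optimal path.

\begin{lemma}\label{l:block}
For $\eps\in[0,1/2]$ there is a continuous function $\psi_{\ell,a,\eps}\ge0$ on $\{0,1\}^\Z$ such that
\[
\E\sum_x(1-\eps)^{2|x-X_b|}\Delta^b_x=\E\psi_{\ell,a,\eps}(\theta_{X_b}\zeta_b).
\]
It does not depend on $g,b,t$, is bounded in terms of $\ell$ only, and increases to $\psi_{\ell,a,0}$ as $\eps\downarrow0$.
\end{lemma}

\begin{proof}
The site $X_b$ is a function of $(H_b,\zeta_b)$, and $H_b$ is independent of $\zeta_t$ and of the rings after time $b$. By \eqref{forward}, we may put $X_b$ at the origin and define $\psi_{\ell,a,\eps}$ as the conditional mean of the sum given $\zeta_b$.

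By time reversal, given $\zeta_b$, the process $(\zeta_s)_{s\ge b}$ is a TASEP with jumps to the right. The rings are its jumps, together with an independent rate one Poisson process on the set where $(\zeta_s(x),\zeta_s(x+1))\ne(0,1)$. All of this can be built from two Poisson families independent of $\zeta_b$. Let $y_-<0<y_+$ be the nearest columns on which neither family has a point during the block.

A path gains nothing by crossing these columns and coming back. Thus $X_{b+\ell}\le y_+$, and $\Delta_x^b=0$ unless $y_-<x<y_+$. If $X_{b+\ell}\le y_-$, all the $\Delta_x^b$ vanish. Whether this happens is decided by the minimization in \eqref{forward} restricted to $[y_-,y_+]$. So the sum depends on $\zeta_b$ only through its restriction to $(y_-,y_+]$. It is at most the number of Poisson points between $y_-$ and $y_+$, which is integrable. The claims follow by dominated convergence.
\end{proof}

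Below we use all the blocks $[b,b+\ell]\subset[0,t]$ with $b\in b_0+\ell\Z$, and average over $b_0$ uniform in $[0,\ell)$. By Lemmas \ref{l:erg} and \ref{l:block}, uniformly in $g$,
\begin{equation}\label{blockavg}
\frac1t\,\E\sum_b\sum_x(1-\eps)^{2|x-X_b|}\Delta^b_x\xrightarrow[t\to\infty]{}\frac{\pi(\psi_{\ell,a,\eps})}\ell.
\end{equation}

\subsection{Proof of Proposition \ref{p:single}}
We may take $t$ to be an integer. Put
\[
\Delta_x:=\min(H_t+S_t)-\min(H^{x,a}_t+S_t),
\]
so that $\Gamma_t(a,g)=\sum_x\E\Delta_x$. Concatenating paths through the points $(X_b,b)$ gives $\Delta_x\ge\sum_b\Delta^b_x$. We claim that
\begin{equation}\label{claim}
\lim_{\ell\to\infty}\limsup_{t\to\infty}\sup_g\frac1t\sum_x\E\Big[\Delta_x-\sum_b\Delta^b_x\Big]=0.
\end{equation}
With \eqref{blockavg} for $\eps=0$, this proves the proposition and shows that
\begin{equation}\label{kappapi}
\kappa(a,\rho)=\lim_{\ell\to\infty}\pi(\psi_{\ell,a,0})/\ell.
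\end{equation}

For each $x$ with $\Delta_x>0$, choose a path $\gamma_x$ of minimal total cost in the environment with a defect at $x$. Let $s_1<s_2$ be its first and last times at $x$. Put $n=\lceil s_2\rceil$ and $j=\lceil n-s_1\rceil$, and let $M_j$ be the number of rings on $\{x\}\times(n-j,n]$. Both $\Delta_x$ and the homogeneous excess of $\gamma_x$ are at most $M_j$. So is $G_n(x)$, because
\[
Z_n(x)\le H_{s_1}(x)+M_j+S_{s_2}(x)\le\min Z_t+M_j.
\]
Optimality of $\gamma_x$ also gives $d^{x,a}(x,s_1;x,s_2)+S_{s_2}(x)\le S_{s_1}(x)$. Since $S_n(x)\le S_{s_2}(x)$, this implies \eqref{linger} at time $n$ and scale $j$, with $y=x$. So, for large $j$, the event $E_j(x,n)$ occurs for the environment with a single defect of rate $r$ at $x$. This event involves only marked rings and $\zeta_n$.

We apply Lemma \ref{l:select} to the homogeneous system at each integer time $n$. The sites with $j>R$ contribute to $t^{-1}\sum_x\E\Delta_x$ at most
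\[
C\sum_{j>R}j^9\|M_j\one_{E_j}\|_2,
\]
which is small for large $R$ by Lemma \ref{l:linger}. The sites with $j\le R$ and $M_R>u$ contribute at most $CR^9\|M_R\one_{\{M_R>u\}}\|_2$, which is small if $u$ is then taken large.

For each remaining site, $\Delta_x\le u$, $x\in\G_u(n)$, and $\gamma_x$ has excess at most $u$ and visits $x$ only during $[n-R,n]$. Call $n$ \emph{covered} if one block contains $[n-R-h-2,n+h+1]$, and there are $u$-cuts in both $[n-R-h,n-R-1]$ and $[n+1,n+h]$.

Suppose that $n$ is covered, with block $[b,b+\ell]$ and cut points $P=(y,m)$ and $P'=(y',m')$. Reroute through $P$ and $P'$ both $\gamma_x$ and an optimal homogeneous path containing $(X_b,b)$ and $(X_{b+\ell},b+\ell)$. Before $P$ and after $P'$, the rerouted $\gamma_x$ meets no ring on column $x$. Hence
\begin{align*}
\min(H^{x,a}_t+S_t)&\ge H_m(y)+d^{x,a}(P;P')+S_{m'}(y'),\\
\min(H_t+S_t)&=H_m(y)+d(P;P')+S_{m'}(y').
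\end{align*}
It follows that $\Delta_x\le d(P;P')-d^{x,a}(P;P')\le\Delta^b_x$, so this site contributes nothing to \eqref{claim}.

For any $K$, the uncovered times contribute at most
\[
\frac{uK}t\,\E|\{n\text{ uncovered}\}|+u\sup_n\E[|\G_u(n)|;\,|\G_u(n)|>K].
\]
The second term is small for large $K$, by Lemma \ref{l:near}(ii). By Lemma \ref{l:cut}, the upper limit of the first term as $t\to\infty$ is small if $h$, and then $\ell$, are large. This proves \eqref{claim}. \qed

\subsection{Proof of Proposition \ref{p:lower}}
Start from $g_0$. Concatenating paths through the points $(X_b,b)$ gives
\[
f_0(\rho)t-\E\Phi(H^\alpha_t)\ge\E\sum_b(d-d^\alpha)(X_b,b;X_{b+\ell},b+\ell).
\]
The environment is independent of the rings and of the points $X_b$. Given $X_b$, let $O_x$ be the event that $x$ is the only defect within distance $|x-X_b|$ of $X_b$. These events are disjoint, and $O_x$ has probability $\eps(1-\eps)^{2|x-X_b|}$. On $O_x$, the term of index $b$ is at least $\Delta_x^b$ with $a=\alpha(x)$, since further defects only lower costs. By Lemma \ref{l:formula}, \eqref{blockavg} and Fatou's lemma,
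\[
D_\eps(\rho)\ge\frac\eps\ell\int\pi(\psi_{\ell,a,\eps})\,Q(da).
\]
Divide by $\eps$ and let $\eps\to0$, using monotone convergence. Then let $\ell\to\infty$, using \eqref{kappapi} and Fatou's lemma. \qed

\section{Completion of the proofs of Theorems \ref{th:drag}--\ref{th:flux}}\label{s:end}

\subsection{Proof of Theorem \ref{th:flux}}
The expansion follows from Propositions \ref{p:upper} and \ref{p:lower}. We have $f_\eps\le f^0$, because $f_\eps\le f_0$ and $\max f_\eps=r/4$. Proposition \ref{p:upper} gives $f^0-f_\eps\le C\eps$ on $[0,\rho_0]$. This bound extends to $[\rho_0,1/2]$, where $f_\eps$ is nondecreasing and $f^0$ is constant, and then to $[0,1]$ by symmetry. For $\eps>1/2$ it is trivial. \qed

\subsection{Proof of Theorem \ref{th:drag}}
Existence and finiteness are Proposition \ref{p:single} with $g=g_0$. Passage times are convex functions of the variables $1/\alpha(x)$. By Jensen's inequality and \eqref{inverse}, it follows that $f\le f_0/\E[1/\alpha(0)]$. For $a<1$, apply Theorem \ref{th:flux} with $Q=\delta_a$ and with $a$ in place of $r$. Comparing first order terms gives $\kappa(a,\rho)\ge f_0(\rho)(a^{-1}-1)$. The case $a=1$ is trivial. \qed

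\subsection{Proof of Theorem \ref{th:edge}}
By Theorem \ref{th:flux},
\[
\int_{\rho_0}^{\rho_c(\eps)}f'_\eps(\rho)\,d\rho=\frac r4-f_\eps(\rho_0)=\kappa_Q(\rho_0)\eps+o(\eps).
\]
By concavity, the integrand lies between $f'_\eps(\rho_c(\eps)-)$ and $f'_\eps(\rho_0-)$. The first tends to $\sqrt{1-r}$ by Theorem \ref{th:corner}. The second has upper limit at most $f_0'(\rho_0)=\sqrt{1-r}$, because the concave functions $f_\eps$ converge to $f_0$ on $[0,\rho_0]$. So the integral equals $(\sqrt{1-r}+o(1))(\rho_c(\eps)-\rho_0)$. \qed

\appendix
\section{Proof of Lemma \ref{l:near}}\label{app}

Condition on the profile $g=H^\alpha_s$ and drop the time index. We shift the walk on both sides of a near-minimizer so that the true minimum falls nearby. Perturbations of this kind are used for first passage percolation in \cite{DEP}. Put
\[
K_g:=\sup_{u\ge1}u^{-3}\E|\G_u|.
\]
This is finite, since $Z$ has a nonzero outward drift at both infinities.

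Let $m$ be large and $R=\lceil m/\rho\rceil$. Partition $\Z$ into intervals $W=[p,p']$, either all singletons or all of $R$ sites. Set
\begin{align*}
N_+&=S(p'+R)-S(p'),&A_+&=\min_{y\ge p'+R}Z(y)-\min_WZ,\\
N_-&=S(p)-S(p-R),&A_-&=\min_{y\le p-R}Z(y)-\min_WZ.
\end{align*}
The variables $N_\pm$ are independent and binomial. Given the increments outside the two blocks that define them, $A_\pm\mp N_\pm$ is constant. If $A_+>0$ and $A_->0$, all minimizers lie within distance $R$ of $W$. This happens for at most $2R$ singletons, or at most $3$ intervals of $R$ sites.

Call $W$ \emph{typical} if both $N_\pm$ are within $m^{3/5}$ of $m$. In this range, consecutive binomial probabilities have ratio $1+O(m^{-2/5})$, uniformly in $\rho\le1/2$. So a shift of $N_\pm$ by at most $m^{2/5}$ changes its probability by a bounded factor. Let $u+1\le m^{2/5}$, and let $F$ be any event depending only on the increments outside the two blocks. Then
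\begin{align}
\Pp(A_\pm\ge-u,\ W\text{ typical},\ F)&\le C\,\Pp(A_\pm>0,\ F),\label{a1}\\
\Pp(A_\pm\ge0,\ \min(A_+,A_-)\le u,\ W\text{ typical})&\le Cu\,m^{-2/5}\,\Pp(A_\pm>0).\label{a2}
\end{align}
For \eqref{a1}, shift $N_\pm$ by $\pm(u+1)$. For \eqref{a2}, average over all shifts from $1$ to $m^{2/5}$ on the side where $A_\pm\le u$, and shift by $1$ on the other side.

To treat atypical intervals, resample the two blocks. Let $N=N_++N_-$, and let $N'$ be its new value. Then $G(x)$ changes by at most $N+N'$, and $\Pp(N'\le8m)\ge1/2$. Hence
\begin{equation}\label{a3}
\sum_W\sum_{x\in W}\Pp(G(x)\le u,\ W\text{ atypical})\le2K_g\,\E[(9m+N)^3;\,W\text{ atypical}]\le K_g\,\epsilon_m,
\end{equation}
where $\epsilon_m\to0$ uniformly in $\rho$, by Bernstein's inequality.

\smallskip\noindent{\it Proof of (i).}
Use singletons and $m=u^3$. Since $G(x)\le u$ implies $A_\pm\ge-u$, the bounds \eqref{a1} and \eqref{a3} give $\E|\G_u|\le Cu^3/\rho+K_g/2$ for all $u$ above an absolute constant. By monotonicity in $u$, we get $K_g\le C'/\rho+K_g/2$. So $K_g\le2C'/\rho$.

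\smallskip\noindent{\it Proof of (ii).}
Use singletons. Let $F$ be the event that $|\G_u|>K$ for some choice of the increments in the two blocks. On $F$, we have $|\G_{u+2R}|>K$ for every choice. By \eqref{a1} and \eqref{a3},
\[
\E[|\G_u|;\,|\G_u|>K]\le CR\,\Pp(|\G_{u+2R}|>K)+C\epsilon_m/\rho.
\]
Let $K\to\infty$, using (i) and Markov's inequality, and then let $m\to\infty$.

\smallskip\noindent{\it Proof of (iii).}
Use intervals of $R$ sites. If $\diam\G_u>4R$, the interval containing the leftmost minimizer satisfies $A_\pm\ge0$ and $\min(A_+,A_-)\le u$. By \eqref{a2} and \eqref{a3},
\[
\Pp(\diam\G_u>4R)\le Cu\,m^{-2/5}+C\epsilon_m/\rho,
\]
which tends to $0$ as $m\to\infty$. \qed

\end{document}
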